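# A short proof of the existence and uniqueness of weak Bach-parallel metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branca and Dameno proved that every closed four-manifold has infinitely many conformal classes in which the scale-invariant $L^2$-energy of the covariant derivative of the Bach tensor has a minimizer, unique up to scaling. We give a short proof from textbook facts. Minimality and uniqueness follow from Jensen's inequality, and existence follows from an explicit contraction. Metrics with nowhere vanishing Bach tensor, which the earlier proof takes from a separate paper, are obtained by a dimension count.

## 1. Introduction

Let $M$ be a closed smooth four-manifold. We take $M$ to be connected, and the remark in Section 6 covers the disconnected case. For a smooth metric $g$ with Bach tensor $B=B_g$, put
$$
E(g)=\int_M|\nabla B|^2\,dV_g,\qquad \mathcal B(g)=\operatorname{Vol}(g)^{3/2}E(g).
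$$
The functional $\mathcal B$ is scale invariant. A metric is *weak Bach-parallel* if it is a critical point of $\mathcal B$ within its conformal class.

**Theorem A** (Branca–Dameno [BD, Theorem 1.1]). *$M$ admits a weak Bach-parallel metric. More precisely, infinitely many conformal classes contain a metric that minimizes $\mathcal B$ in the class, and this minimizer is unique up to a positive constant factor.*

### The known proof

The only previous proof I know is that of [BD]. It follows the strategy of Catino, Mastrolia, Monticelli and Punzo [CMMP] for weak harmonic Weyl metrics, and has three parts.

1. It quotes the theorem of Catino, Dameno and Mastrolia [CDM] that $M$ carries a metric with nowhere vanishing Bach tensor. That theorem is proved with Aubin's explicit local deformations $g+d\phi\otimes d\phi$ [Au].
2. It minimizes a singular functional over a cone in $H^1(M)$. The infimum is compared with a first eigenvalue, and a minimizing sequence is shown to have a weak limit in the cone. A one-sided variation shows that the limit is a supersolution. The weak Harnack inequality then bounds it away from zero, so that the Euler–Lagrange equation can be derived.
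3. It proves uniqueness by a separate comparison argument in three cases.

### What is new

We prove the following statement, which contains Theorem A. Let $\mathcal U$ be the set of metrics whose Bach tensor vanishes nowhere. By conformal covariance, $\mathcal U$ is a union of conformal classes.

**Theorem B.**

**(a)** *Every weak Bach-parallel metric minimizes $\mathcal B$ in its conformal class. Unless it is Bach-flat, it is the only minimizer, and hence the only critical point, up to scaling.*

**(b)** *Every conformal class in $\mathcal U$ contains a weak Bach-parallel metric.*

**(c)** *$\mathcal U$ is open and dense in the space of metrics with the $C^\infty$ topology. It contains uncountably many conformal classes, no two of which are related by a diffeomorphism.*

The main contribution is the proof, which uses no result of [BD], [CDM] or [CMMP]. Part 1 above is replaced by a computation at a single point and the inequality $5>4$. Part 2 is replaced by Banach's fixed point theorem on the set $\{v\ge1\}$, where the nonlinearity is not singular. Part 3 is replaced by the equality case of Jensen's inequality.

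The statement is also somewhat stronger. In [BD], (a) is proved only for classes in $\mathcal U$, and the classes are not distinguished modulo diffeomorphisms.

The techniques are classical. The proof of (b) is modelled on the use of a first eigenfunction and of upper and lower solutions by Kazdan and Warner [KW] in the negative case of the Yamabe problem. The proof of (c) is Thom's transversality argument, in the form that needs only the easy case of Sard's theorem; see [BM], where this viewpoint is credited to Gromov. Transversality has been applied to the Weyl and Cotton tensors by Angulo-Ardoy [An], and to derivatives of the Weyl tensor by Gong, Li and Matos [GLM].

### Standard facts used

We use three classical properties of the Bach tensor in dimension four; see [Be, Chapter 4] and [De]. Here $R$ is the scalar curvature, $\Delta=\operatorname{tr}\nabla^2$, and $B$ is normalized as in [BD].

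- **(B1)** $2B=\Delta\mathrm{Ric}-\frac13\nabla^2R-\frac16(\Delta R)g+(\text{terms quadratic in the curvature})$.
- **(B2)** $B_{e^{2u}g}=e^{-2u}B_g$.
- **(B3)** Up to a nonzero constant factor, $B$ is the $L^2$-gradient of the conformally invariant functional $\mathcal W(g)=\int_M|W_g|^2\,dV_g$, where $W_g$ is the Weyl tensor.

We also use two facts of linear elliptic theory; see [GT, Chapters 8 and 9]. Let $Pu=-\operatorname{div}(G\nabla u)+qu$ on $M$, where $G$ and $q$ are smooth and $G$ is symmetric and positive definite.

- **(L1)** $P$ has a smooth positive eigenfunction.
- **(L2)** If $q>0$ and $f\in C^k(M)$ with $k\ge0$, then $Pu=f$ has a unique weak solution $u=P^{-1}f$. It lies in $C^{k+1}(M)$ and satisfies the maximum principle $\min(f/q)\le u\le\max(f/q)$.

## 2. Conformal change of the energy

For a smooth function $v>0$, write $g_v=v^{-2/3}g$. Unmarked quantities refer to $g$. We have $B_{g_v}=v^{2/3}B$ by (B2), and
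$$
\nabla^{g_v}_XY=\nabla_XY-\frac1{3v}\bigl(X(v)Y+Y(v)X-\langle X,Y\rangle\nabla v\bigr).
$$
Therefore
$$
\nabla^{g_v}B_{g_v}=v^{-1/3}\bigl(v\nabla B+\sigma(\nabla v)\bigr),
$$
where $\sigma$ is the linear map from vectors to 3-tensors given by
$$
3\sigma(\xi)_{kij}=4\xi_kB_{ij}+\xi_iB_{kj}+\xi_jB_{ik}-g_{ki}\xi^lB_{lj}-g_{kj}\xi^lB_{il}.
$$
On contracting with $B^{ij}$, the last four terms cancel, leaving $3B^{ij}\sigma(\xi)_{kij}=4|B|^2\xi_k$. Hence
$$
\sigma\text{ is injective wherever }B\neq0. \tag{1}
$$

Let $\sigma^*$ be the pointwise adjoint of $\sigma$, and define
$$
c_g=|\nabla B|^2-\operatorname{div}(\sigma^*\nabla B),\qquad
Lv=-\operatorname{div}(\sigma^*\sigma\nabla v)+c_gv .
$$
Passing from $g$ to $g_v$ multiplies squared norms of covariant 3-tensors by $v^2$, and the volume element by $v^{-4/3}$. Thus
$$
E(g_v)=\int_M|v\nabla B+\sigma(\nabla v)|^2\,dV
=\int_M\bigl(|\sigma(\nabla v)|^2+c_gv^2\bigr)\,dV
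=\int_M vLv\,dV. \tag{2}
$$
For the second equality, integrate the cross term $\langle\sigma^*\nabla B,\nabla(v^2)\rangle$ by parts.

We draw two consequences. First, (2) gives $E(g)=\int c_g\,dV$ and $\frac{d}{dt}\big|_0E(g_{1+tf})=2\int c_gf\,dV$ for every smooth $f$. Since $\frac{d}{dt}\big|_0\operatorname{Vol}(g_{1+tf})=-\frac43\int f\,dV$, we get
$$
\frac{d}{dt}\Big|_{0}\mathcal B(g_{1+tf})=2\operatorname{Vol}(g)^{3/2}\int_M(c_g-\bar c_g)f\,dV,
$$
where $\bar c_g=E(g)/\operatorname{Vol}(g)$ is the mean of $c_g$. So
$$
g\text{ is weak Bach-parallel}\iff c_g\text{ is constant}. \tag{3}
$$

Second, $(g_v)_{1+tf}=g_{v+tvf}$. Differentiating the energy of both sides at $t=0$ gives $\int c_{g_v}f\,v^{-4/3}\,dV=\int fvLv\,dV$ for every $f$. So
$$
c_{g_v}=v^{7/3}Lv. \tag{4}
$$

## 3. Proof of (a)

Let $g$ be weak Bach-parallel, and let $g_v$ be any conformal metric. By scale invariance we may assume that both have volume one. By (3), $c_g$ is the constant $c=\mathcal B(g)\ge0$.

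Since $\int v^{-4/3}\,dV=1$, Jensen's inequality for the strictly convex function $s\mapsto s^{-3/2}$ gives $\int v^2\,dV\ge1$, with equality only if $v\equiv1$. By (2),
$$
\mathcal B(g_v)-\mathcal B(g)=\int_M|\sigma(\nabla v)|^2\,dV+c\Bigl(\int_Mv^2\,dV-1\Bigr)\ \ge\ 0 .
$$
So $g$ is a minimizer.

Suppose that equality holds and $B\not\equiv0$. If $c>0$, then $\int v^2\,dV=1$, so $v\equiv1$. If $c=0$, then $B$ is parallel and therefore vanishes nowhere. In that case (1) gives $\nabla v=0$, and again $v\equiv1$. ∎

## 4. Proof of (b)

Let $g\in\mathcal U$. By (1), $\sigma^*\sigma$ is positive definite, so (L1) gives a smooth $\varphi>0$ with $L\varphi=\lambda\varphi$. By (2) and (4),
$$
\lambda\int_M\varphi^2\,dV=E(g_\varphi)\ge0,\qquad c_{g_\varphi}=\lambda\varphi^{10/3}.
$$
If $\lambda=0$, then $g_\varphi$ is weak Bach-parallel by (3). If $\lambda>0$, multiply $\varphi$ by a small positive constant and replace $g$ by $g_\varphi$. We may then assume that
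$$
0<c_g\le1 .
$$

Let $F(s)=3s+s^{-7/3}$. On $[1,\infty)$ we have $0<F'<3$, and hence $F\ge4$. On the complete metric space $\mathcal X=\{v\in C^0(M):v\ge1\}$, define
$$
Tv=(L+3)^{-1}F(v).
$$
Applying (L2) with $q=c_g+3$ gives, for $v,w\in\mathcal X$,
$$
Tv\ge\min\frac{F(v)}{3+c_g}\ge1,\qquad
\|Tv-Tw\|_\infty\le\frac{3}{3+\min c_g}\,\|v-w\|_\infty .
$$
So $T$ is a contraction of $\mathcal X$, and it has a fixed point $v$. If $v\in C^k$, then $v=Tv\in C^{k+1}$ by (L2), so $v$ is smooth.

The equation $v=Tv$ says that $Lv=v^{-7/3}$. By (4), $c_{g_v}\equiv1$, and by (3), $g_v$ is weak Bach-parallel. ∎

## 5. Proof of (c)

The set $\mathcal U$ is open because $M$ is compact and $B_g$ depends continuously on the 4-jet of $g$. To prove density, fix any metric $g$.

**At each point, the Bach tensor can be moved in five independent directions.** Choose coordinates $(x^1,x^2,x^3,y)$ centred at a point $p$, with $g_{ij}(p)=\delta_{ij}$. Let $\chi$ be a cutoff function supported in the chart and equal to $1$ near $p$. The tensors $A=\sum_{a,b\le3}A_{ab}\,dx^a\otimes dx^b$, with $(A_{ab})$ constant, symmetric and trace-free, form a space of dimension five. Put $h_A=\chi y^4A$. We claim that, for small $A$,
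$$
B_{g+h_A}(p)=B_g(p)-6A. \tag{5}
$$

In coordinates,
$$
\mathrm{Ric}_{ij}=\tfrac12g^{kl}\bigl(\partial_i\partial_kg_{jl}+\partial_j\partial_kg_{il}-\partial_i\partial_jg_{kl}-\partial_k\partial_lg_{ij}\bigr)+Q_{ij}(g,\partial g),
$$
with $Q$ smooth. Let $r$ be the Euclidean distance from $p$. Then $g^{kl}=\delta^{kl}+O(r)$, and $\partial^mh_A=O(r^{4-m})$ for $m\le2$. Near $p$, the tensor $h_A$ has zero Euclidean trace and divergence. So, modulo $O(r^3)$, adding $h_A$ to $g$ changes the Ricci tensor only by $-\frac12\sum_k\partial_k^2h_A$:
$$
\mathrm{Ric}_{g+h_A}=\mathrm{Ric}_g-6y^2A+O(r^3),\qquad R_{g+h_A}=R_g+O(r^3).
$$
The error terms are smooth, so their 2-jets vanish at $p$.

The two metrics have the same 3-jet at $p$. Hence their curvature tensors, and the coefficients of their operators $\nabla^2$ and $\Delta$, agree at $p$. Now (B1) gives $2(B_{g+h_A}-B_g)(p)=\partial_y^2(-6y^2A)=-12A$, which proves (5).

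**A dimension count.** By (5), for each $p$ there are five symmetric tensor fields $h$ whose variations $\frac{d}{ds}\big|_0B_{g+sh}$ are linearly independent at $p$, and hence on a neighbourhood of $p$. Cover $M$ by finitely many such neighbourhoods. List all the corresponding fields as $h_1,\dots,h_N$, and put
$$
g(t)=g+\sum_{i=1}^Nt_ih_i .
$$
By compactness, there is an open ball $D\subset\mathbb R^N$ about $0$ on which $g(t)$ is a metric and, for every $x\in M$, the map $t\mapsto B_{g(t)}(x)$ has rank at least five. Let
$$
Z=\{(x,t)\in M\times D: B_{g(t)}(x)=0\}.
$$
Near each point of $Z$, five of the coordinate components of $B_{g(t)}(x)$ have independent differentials. So $Z$ is locally contained in a submanifold of dimension $(4+N)-5=N-1$, and countably many such submanifolds cover $Z$.

A smooth image of an $(N-1)$-manifold in $\mathbb R^N$ has measure zero. Hence the projection of $Z$ to $D$ has measure zero, which means that $g(t)\in\mathcal U$ for almost every $t\in D$. Letting such $t$ tend to $0$ proves density.

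**Uncountably many classes.** Take $g\in\mathcal U$. For small $|s|$, the metric $g+sB_g$ lies in $\mathcal U$. By (B3), the derivative of $\mathcal W(g+sB_g)$ at $s=0$ is a nonzero multiple of $\int|B_g|^2\,dV>0$. So $\mathcal W$ takes a whole interval of values on $\mathcal U$. Since $\mathcal W$ is invariant under conformal changes and diffeomorphisms, different values give inequivalent conformal classes. ∎

This proves Theorem B, and with it Theorem A.

## 6. Remark on disconnected manifolds

The proof in [BD] tacitly assumes that $M$ is connected, since it uses the simplicity of the first eigenvalue. Formula (5) removes this assumption from Theorem A.

First let $M$ be connected. For $g\in\mathcal U$, the function $J_g=(\operatorname{tr}B^3)^2/|B|^6$ depends only on the conformal class, and it is constant if $\nabla B=0$. Let $\mathcal U'\subset\mathcal U$ be the open set of metrics for which $J_g$ is not constant.

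The set $\mathcal U'$ is dense. Indeed, suppose that $J_g\equiv\kappa$. Adding $h_A$ leaves $J$ unchanged outside the chart. If it also left $J(p)$ unchanged for all small $A$, then by (5), comparing terms of degree six in $A$ would give $(\operatorname{tr}A^3)^2=\kappa|A|^6$ for all $A$. This cannot hold for both $\operatorname{diag}(1,-1,0)$ and $\operatorname{diag}(1,1,-2)$.

A class in $\mathcal U'$ contains no metric with $\nabla B=0$. So $\lambda>0$ in Section 4, and the class contains a metric with $c_g\equiv1$.

If $M$ is disconnected, choose such a metric on each component. Section 2 and the case $c>0$ of Section 3 do not use connectedness, so the resulting metric is the unique minimizer in its class up to scaling. The last paragraph of Section 5, applied to $\mathcal U'$, gives uncountably many such classes.
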